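# Topological Overlap Equivalence in the Edwards-Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the link overlap with the square of the standard overlap in the nearest-neighbour Gaussian Edwards-Anderson model at zero field. The dimension and the positive temperature are arbitrary, and no perturbation is added to the Hamiltonian. For infinite-volume overlaps we prove that, unless the standard overlap vanishes identically, the two carry the same information in almost every sample. Either overlap has vanishing conditional variance once the other is known against many reference replicas, and the two distances they define are topologically equivalent. It follows that they are both trivial or both non-trivial, and that in the second case their correlation is strictly positive. For the overlaps of the whole periodic box we prove asymptotically non-negative covariance, and equivalence at the Edwards-Anderson value. A monotone relation between the two overlaps of a single pair remains unproved in general.

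---

Order in a short-range spin glass [1] is detected by comparing two equilibrium configurations with the same disorder. The comparison can be made site by site, which gives the standard overlap $q$, or bond by bond, which gives the link overlap $Q$. In mean field $Q=q^2$. On a lattice there is no algebraic relation, since reversing a region changes $q$ by a volume term and $Q$ by a surface term. The hypothesis that the two are nevertheless interchangeable in equilibrium is called overlap equivalence [2].

Contucci, Giardinà, Giberti and Vernia [3] distinguished a topological form of this hypothesis, in which the two distances have the same neighbourhoods, from a metric form, in which they order pairs in the same way. Their three-dimensional simulations showed positive correlation at low temperature, a decreasing conditional variance ${\rm Var}(Q|q^2)$ and an increasing conditional mean. They inferred that one overlap is trivial exactly when the other is, against the TNT picture [4]. Larger simulations support these findings, but the question is still disputed [5].

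In this paper we prove the topological form for the infinite-volume overlaps of the same model, together with the equivalence of triviality and the positivity of the correlation. We also obtain two results for the finite-box overlaps that are simulated. We do not prove the metric form, and we do not exclude TNT behaviour of the finite-box overlaps. Spin-glass order, where needed, is a hypothesis.

We first fix the notation. Let $d\ge2$, $0<\beta<\infty$, $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $N=L^d$. For an edge $b=\{x,y\}$ put $\sigma_b=\sigma_x\sigma_y$. The Gibbs measure $G_L$ has weights $Z(J)^{-1}\exp(\beta\sum_bJ_b\sigma_b)$, with independent standard Gaussian $J_b$. Let $B_n=\{-n,\dots,n\}^d$, and let $E_n$ consist of the edges $\{x,x+e_i\}$ with $x\in B_n$. Define
$$
q_n(\sigma,\rho)=\frac1{|B_n|}\sum_{x\in B_n}\sigma_x\rho_x,\qquad 
Q_n(\sigma,\rho)=\frac1{|E_n|}\sum_{b\in E_n}\sigma_b\rho_b .
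$$
The same averages over the whole torus are written $q_\Lambda$ and $Q_\Lambda$.

Regard $G_L$ as a random measure on periodic configurations in $\{\pm1\}^{\mathbb Z^d}$. Let $\Gamma$ be any limit in law along a sequence $L\to\infty$, that is, a sample of a periodic metastate [6]. Given $\Gamma$, replicas $\sigma,\rho,\rho^1,\rho^2,\dots$ are drawn independently from it. We write $\langle\cdot\rangle$ and $\langle\cdot\,;\cdot\rangle$ for mean and covariance under $\Gamma$, and $\mathbb P,\mathbb E$ for the total average.

The law of $\Gamma$ is translation invariant. By the ergodic theorem, the limits
$$
q=\lim_n q_n,\qquad Q=\lim_nQ_n
$$
exist almost surely. They are unchanged when both replicas are translated.

For an edge $b$ and $|t|<1$ define the tilted state
$$
T_{b,t}\Gamma=\frac{1+t\sigma_b}{1+t\langle\sigma_b\rangle}\,\Gamma .\tag{1}
$$
In finite volume this is the shift $J_b\to J_b+s$ with $t=\tanh\beta s$. Hence $\mathbb EF(T_{b,t}G_L)=\mathbb E[F(G_L)e^{sJ_b-s^2/2}]$. For continuous $F$ this identity passes to a joint limit of $(J_b,G_L)$. So the laws of $\Gamma$ and $T_{b,t}\Gamma$ have the same null sets. The density in (1) is bounded above and below, so the same holds with finitely many replicas attached. In particular, *every almost sure property of $\Gamma$ holds almost surely for $T_{b,t}\Gamma$.*

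Let $R$ stand for $Q$ or $q^2$. As a kernel on $L^2(\Gamma)$, $R$ is a Hilbert-Schmidt limit of positive kernels of trace one. It is therefore positive and of trace class. Its positive eigenvalues $\lambda_k$ and orthonormal eigenfunctions $u_k$ give
$$
R(\sigma,\rho)=v_R(\sigma)\cdot v_R(\rho)\quad\text{a.e.},\qquad v_R=(\sqrt{\lambda_k}\,u_k)_k\in\ell^2 .\tag{2}
$$
This is the Dovbysh-Sudakov representation [7]. Let $\mathcal A_Q$ and $\mathcal A_q$ be the $\sigma$-algebras generated by $v_Q$ and $v_{q^2}$, completed under $\Gamma$. They describe what each overlap can tell about a configuration. We shall use two facts about them.

- The algebra $\mathcal A_R$ is generated by the range of the operator with kernel $R$. The tilt (1) leaves this range unchanged, so it leaves $\mathcal A_R$ unchanged.
- For almost every sequence of replicas, $\mathcal A_R$ is generated by the functions $R(\cdot,\rho^l)$, $l\ge1$. Indeed, the vectors $v_R(\rho^l)$ are almost surely dense in the support of the law of $v_R$.

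Finally, let $R_*$ be the essential supremum of $R$ under $\mathbb P$, and put $d_R=(R_*-R)^{1/2}$.

We can now state the results.

**Theorem 1.** *Almost surely $\mathcal A_q\subset\mathcal A_Q$. In particular, if $Q$ is constant then so is $q^2$. If $\mathbb E q^2>0$, then almost surely*
$$
\mathcal A_q=\mathcal A_Q ,
$$
*and the following hold.*

*(a) As $k\to\infty$,*
$$
\mathbb E\,{\rm Var}\Big(Q(\sigma,\rho^1)\,\Big|\,\Gamma,\rho^1,\dots,\rho^k,\;q^2(\sigma,\rho^1),\dots,q^2(\sigma,\rho^k)\Big)\to0 .
$$
*The same is true with $Q$ and $q^2$ exchanged.*

*(b) Almost surely, $Q=Q_*$ if and only if $q^2=(q^2)_*$. For almost every $\Gamma$ and every $\varepsilon>0$ there are a set $\Omega_\varepsilon$ with $\Gamma(\Omega_\varepsilon)>1-\varepsilon$ and a modulus of continuity $\theta$ such that*
$$
d_Q\le\theta(d_{q^2}),\qquad d_{q^2}\le\theta(d_Q)
$$
*for almost every pair in $\Omega_\varepsilon$.*

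*(c) Either $Q$ and $q^2$ are both deterministic constants, or both are non-constant in almost every sample.*

By (b), if $Q$ takes at most two values, as in one-step replica symmetry breaking, then $Q$ is a non-decreasing function of $q^2$ and ${\rm Var}(Q|q^2)=0$.

**Theorem 2.** *One always has ${\rm Cov}(Q,q^2)\ge0$. If $\mathbb Eq^2>0$, the inequality is strict unless both overlaps are constant.*

For the last statement, $q_{EA}$ and $Q_{EA}$ denote the standard and link self-overlaps of the pure states. They are deterministic, and are defined precisely in the proof.

**Theorem 3.** *(a) For every $L\ge3$,*
$$
{\rm Cov}(Q_\Lambda,q_\Lambda^2)\ge-\frac{3}{2\beta\sqrt{dN}} .
$$
*(b) Let $(\bar q,\bar Q)$ be a limit in law of $(q_\Lambda,Q_\Lambda)$, and suppose that $q_{EA}>0$ along the same sequence. There is a deterministic function $\omega$, with $\omega(\delta)\to\omega(0)=0$ as $\delta\downarrow0$, such that almost surely*
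$$
|\bar q|\le q_{EA},\qquad 0\le Q_{EA}-\bar Q\le\omega(q_{EA}-|\bar q|).
$$

Thus ${\rm Var}(\bar Q|\bar q^2)$ tends to zero at the Edwards-Anderson value. If the standard overlap is concentrated on $\pm q_{EA}$, the link overlap is trivial.

We begin the proofs with some consequences of a log-concavity property, which we take from [8] and the works cited there. On the torus, put $K_b=J_b\sigma_b$ with $\sigma$ drawn from $G_L$. Since $Z(J)=Z(K)$, the vector $K$ has density proportional to
$$
\exp\Big(-\tfrac12|K|^2+\beta\sum_bK_b-\log Z(K)\Big).\tag{3}
$$
Given $K$ and $\sigma$, the sitewise product $\tau=\sigma\rho$ has the Gibbs law with couplings $K$. The function $\log Z$ is convex, so the Brascamp-Lieb inequality [9] gives
$$
{\rm Var}\,F(K)\le\mathbb E|\nabla F(K)|^2.\tag{4}
$$

**Lemma 1.** *If $A$ is a Borel set with $\mathbb P(\sigma\rho\in A)=p>0$, then $\Gamma\{\rho:\sigma\rho\in A\}>0$ for almost every $(\Gamma,\sigma)$.*

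*Proof.* Let $h$ be a local function of $\tau$. On the torus define
$$
Z(K,\lambda)=\sum_\tau e^{\beta\sum_bK_b\tau_b+\lambda h(\tau)},\qquad \psi(\lambda)=\mathbb E\,\frac{Z(K)}{Z(K,\lambda)} .
$$
By (3), $\psi$ is the integral over $K$ of a function that is jointly log-concave in $(K,\lambda)$. By Prékopa's theorem [9], $\log\psi$ is concave. Since $\psi(0)=1$ and $\psi'(0)=-\mathbb Eh$, we obtain
$$
\mathbb E\Big[\Big(\int e^{h(\sigma\rho)}G_L(d\rho)\Big)^{-1}\Big]\le e^{-\mathbb Eh}.
$$
This inequality passes to $\Gamma$, and then to all bounded Borel $h$ by approximation in probability. Take $h=\lambda\mathbf 1_A$. The left side is at least the probability that $\Gamma\{\rho:\sigma\rho\in A\}=0$, and the right side is $e^{-\lambda p}$. Let $\lambda\to\infty$. ∎

The next two lemmas contain the main idea. Spin-flip symmetry makes every magnetization vanish, so we orient the spins by a reference replica and set
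$$
g_x^\rho(\sigma)=\sigma_x\,q(\sigma,\rho).
$$
For $b=\{x,y\}$ we have $g_x^\rho\sigma_b=g_y^\rho$.

Let $\mathcal K=\mathcal A_Q\vee\mathcal A_q$, and write $\widehat g=\langle g|\mathcal K\rangle$ for conditional expectation under $\Gamma$. Measurability is always meant up to $\Gamma$-null sets. Versions that are jointly measurable in $\Gamma$ are obtained by conditioning on $\Gamma$, the $\rho^l$ and the relevant overlaps with the $\rho^l$, and then integrating out the $\rho^l$. Since $\mathcal K$ is unchanged by (1), conditional expectation under $T_{b,t}\Gamma$ is
$$
\langle g|\mathcal K\rangle_{b,t}=\frac{\widehat g+t\,\widehat{g\sigma_b}}{1+t\,\widehat{\sigma_b}} .\tag{5}
$$

**Lemma 2.** *Almost surely, $\widehat{\sigma_b}$ is $\mathcal A_Q$-measurable for every edge $b$, and $\widehat{g^\rho_x}$ is $\mathcal A_q$-measurable for every site $x$ and almost every $\rho$.*

*Proof.* Let $F$ be a monomial in finitely many of the functions $Q(\cdot,\rho^l)$ and $q^2(\cdot,\rho^l)$. These countably many monomials almost surely span a dense subspace of $L^2(\Gamma,\mathcal K)$.

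Put $f=F-\langle F|\mathcal A_Q\rangle$. It is orthogonal to the range of the kernel $Q$, so
$$
\frac1{|E_n|}\sum_{b\in E_n}\langle f\sigma_b\rangle^2=\langle f(\sigma)f(\sigma')Q_n(\sigma,\sigma')\rangle\longrightarrow0 .\tag{6}
$$
A simultaneous translation of $\Gamma$ and all replicas preserves $\mathbb P$ and $F$. It also preserves the $\sigma$-algebra generated by $\Gamma$, the $\rho^l$ and the $Q(\sigma,\rho^l)$. Hence it preserves $f$.

It follows that $\mathbb E\langle f\sigma_b\rangle^2$ depends only on the direction of $b$, and (6) forces it to be zero. Therefore $\sigma_b-\langle\sigma_b|\mathcal A_Q\rangle$ is orthogonal to every $F$. This means $\widehat{\sigma_b}=\langle\sigma_b|\mathcal A_Q\rangle$.

For the second claim put $f=F-\langle F|\mathcal A_q\rangle$, and let $\rho$ be a further independent replica. By Jensen's inequality,
$$
\frac1{|B_n|}\sum_{x\in B_n}\langle f\sigma_xq_n(\cdot,\rho)\rangle^2
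\le\frac1{|B_n|^2}\sum_{x,y\in B_n}\langle f\sigma_x\sigma_y\rangle^2
=\langle f(\sigma)f(\sigma')q_n^2(\sigma,\sigma')\rangle\longrightarrow0 .
$$
Replacing $q_n$ by $q$ on the left changes each bracket by at most $2\langle|q_n(\cdot,\rho)-q(\cdot,\rho)|\rangle$, which tends to zero. Translation invariance now gives $\mathbb E\langle fg_x^\rho\rangle^2=0$ for each $x$. We conclude as before. ∎

**Lemma 3.** *Let $\mathcal C$ be either $\mathcal K$ or the trivial $\sigma$-algebra, and put $a_x=\langle g_x^\rho|\mathcal C\rangle$. Almost surely on the event $\{\langle q^2(\cdot,\rho)|\mathcal C\rangle>0\}$, we have $a_x\ne0$ for every $x$.*

*Proof.* The average of $\rho_xa_x$ over $B_n$ is $\langle q_n(\cdot,\rho)q(\cdot,\rho)|\mathcal C\rangle$, which converges to $\langle q^2(\cdot,\rho)|\mathcal C\rangle$. So some $a_z$ is non-zero on the stated event. Since the lattice is connected, it suffices to prove that $\mathbb P(a_x=0,\ a_y\ne0)=0$ for each edge $b=\{x,y\}$.

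Under $T_{b,t}$, the pair $(a_x,a_y)$ becomes a positive multiple of $(a_x+ta_y,\ a_y+ta_x)$. If the probability in question were positive, then each event
$$
\{a_x+ta_y=0,\ \ a_y+ta_x\ne0\},\qquad |t|<1,
$$
would have positive probability. These uncountably many events are pairwise disjoint, which is impossible. ∎

*Proof of Theorem 1.* We first show that, almost surely, $\widehat g$ is $\mathcal A_Q$-measurable whenever $g$ is a product of $k$ edge variables. For $k=1$ this is Lemma 2. If it holds for $k$, it holds also for the tilted states, and (5) with $t=1/2$ gives
$$
\widehat{g\sigma_b}=(2+\widehat{\sigma_b})\,\langle g|\mathcal K\rangle_{b,1/2}-2\widehat g .
$$
This proves the claim for $k+1$.

Every $\sigma_x\sigma_y$ is a product of edge variables along a path. For almost every $\rho$ the function $q^2(\cdot,\rho)$ is $\mathcal K$-measurable, so in $L^2(\Gamma)$
$$
q^2(\cdot,\rho)=\lim_n\frac1{|B_n|^2}\sum_{x,y\in B_n}\rho_x\rho_y\,\widehat{\sigma_x\sigma_y}.
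$$
The right side is $\mathcal A_Q$-measurable. Hence $\mathcal A_q\subset\mathcal A_Q$.

For the converse assume $\mathbb Eq^2>0$. By Lemma 1, the sets $U_l=\{\sigma:q^2(\sigma,\rho^l)>0\}\in\mathcal A_q$ almost surely cover a set of full $\Gamma$-measure. Fix $l$ and $b=\{x,y\}$, and let $a_x,a_y$ be as in Lemma 3 with $\rho=\rho^l$ and $\mathcal C=\mathcal K$.

Apply Lemma 2 to $\Gamma$ and to $T_{b,\pm1/2}\Gamma$. By (5), the functions
$$
a_x,\qquad a_y,\qquad w_t=\frac{a_x+ta_y}{1+t\,\widehat{\sigma_b}}\quad(t=\pm\tfrac12)
$$
are all $\mathcal A_q$-measurable. On $U_l$ we have $a_x\ne0$ by Lemma 3, so $w_t\neq0$ for at least one of the two values of $t$. Wherever $w_t\ne0$,
$$
\widehat{\sigma_b}=\frac1t\Big(\frac{a_x+ta_y}{w_t}-1\Big).
$$
Thus $\widehat{\sigma_b}$ is $\mathcal A_q$-measurable on each $U_l$, and hence everywhere. Since
$$
Q(\cdot,\rho)=\lim_n\frac1{|E_n|}\sum_{b\in E_n}\rho_b\,\widehat{\sigma_b}
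$$
for almost every $\rho$, we obtain $\mathcal A_Q\subset\mathcal A_q$.

Statement (a) now follows from martingale convergence, because each algebra is generated by the overlaps with the $\rho^l$.

By Lemma 1, an overlap $R$ is either deterministic or non-constant in almost every sample. It is constant in a given sample exactly when $\mathcal A_R$ is trivial. This gives (c), and also the assertion about constant $Q$ at the start of the theorem.

For (b), Lemma 1 shows that ${\rm ess\,sup}_\rho R(\sigma,\rho)=R_*$ for almost every $(\Gamma,\sigma)$. The vector $v_R(\rho)$ comes arbitrarily close to $v_R(\sigma)$ with positive $\Gamma$-probability, so $\|v_R(\sigma)\|^2\le R_*$. The Cauchy-Schwarz inequality then gives $R_*\le\|v_R(\sigma)\|\sqrt{R_*}$. Hence $\|v_R\|^2=R_*$ almost surely, and
$$
2d_R^2=\|v_R(\sigma)-v_R(\rho)\|^2 .
$$
Since the two algebras agree, each of $v_Q$ and $v_{q^2}$ is almost surely a Borel function of the other. So the two distances vanish on the same pairs. By Lusin's theorem, these two Borel functions are continuous on compact sets of probability greater than $1-\varepsilon/2$. Uniform continuity on those sets gives $\Omega_\varepsilon$ and $\theta$. ∎

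We turn to the correlation. The following sum rule is an instance of the Ghirlanda-Guerra identities [10], with the error controlled by (4).

**Lemma 4.** *On the torus, let $Q^\circ,q^\circ$ be either the overlaps of a window $B_n$ or those of the whole box, and let $M$ be the corresponding number of edges. Let $S$ be the average of $\langle\sigma_b;\sigma_x\sigma_y\rangle^2$ over the corresponding $b,x,y$. Then*
$$
\big|{\rm Cov}(Q^\circ,(q^\circ)^2)-3\,\mathbb ES\big|\le\frac3{2\beta\sqrt M}.
$$

*Proof.* Subscripts denote replicas. Put $F=(q^\circ_{12})^2-\mathbb E(q^\circ)^2$, so that $\mathbb EF=0$ and $\mathbb EF^2\le1/4$. Define
$$
X=\mathbb E[FQ^\circ_{12}],\qquad Y=\mathbb E[FQ^\circ_{13}],\qquad W=\mathbb E[FQ^\circ_{34}].
$$
Then $X$ is the covariance in the statement, and expanding the square in $S$ gives $\mathbb ES=X-2Y+W$.

Let $H_l=M^{-1}\sum_bJ_b\sigma^l_b$. By (4), ${\rm Var}\,H_l\le1/M$, so $|\mathbb E[FH_l]|\le1/(2\sqrt M)$. Gaussian integration by parts gives
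$$
\mathbb E[FH_1]=\beta(X-2Y),\qquad \mathbb E[FH_3]=\beta(2Y-3W).
$$
The claim follows from $3\,\mathbb ES-X=2(X-2Y)-(2Y-3W)$. ∎

*Proof of Theorem 2.* Let $L\to\infty$ and then $n\to\infty$ in Lemma 4. With $S_n$ the window average under $\Gamma$, we get
$$
{\rm Cov}(Q,q^2)=3\lim_n\mathbb ES_n\ge0 .
$$
Suppose that this limit is zero and that $\mathbb Eq^2>0$. Take independent replicas $\rho,\rho'$ and put $f=Q(\cdot,\rho')$. By Jensen's inequality,
$$
\frac1{|B_n|}\sum_{x\in B_n}\langle\sigma_xq_n(\cdot,\rho);Q_n(\cdot,\rho')\rangle^2\le S_n .
$$
As in Lemma 2, translation invariance yields $\langle g_x^\rho;f\rangle=0$ almost surely for every $x$. The same then holds in the tilted states.

For $b=\{x,y\}$, the quantity $(1+t\langle\sigma_b\rangle)^2\langle g^\rho_x;f\rangle_{b,t}$ is a polynomial in $t$ of degree at most two. It vanishes at $t=0,\pm\frac12$, so its linear coefficient is zero:
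$$
\langle g^\rho_y;f\rangle+\langle\sigma_b\rangle\langle g^\rho_x;f\rangle-\langle g^\rho_x\rangle\langle\sigma_b;f\rangle=0 .
$$
The first two terms vanish. Lemma 1 gives $\langle q^2(\cdot,\rho)\rangle>0$ almost surely, so $\langle g_x^\rho\rangle\ne0$ by Lemma 3. Hence $\langle\sigma_b;f\rangle=0$ for every $b$.

Multiplying by $\rho'_b$ and averaging over $b$ gives $\langle f;f\rangle=0$. So $\mathcal A_Q$ is trivial, and both overlaps are constant by Theorem 1. ∎

*Proof of Theorem 3.* Part (a) is Lemma 4 for the whole box, since $S\ge0$.

For (b), pass to a subsequence along which $(J,\sigma,\rho,q_\Lambda,Q_\Lambda)$ converges in law. The limit is invariant under translations that leave $(\bar q,\bar Q)$ fixed. Write $\mathbb E'=\mathbb E[\,\cdot\,|\bar q,\bar Q]$.

Changing the spins in a fixed box changes $q_\Lambda$ and $Q_\Lambda$ by $O(1/N)$. Therefore, given $J,\bar q,\bar Q$ and both configurations outside $B_n$, the two configurations inside $B_n$ are independent and have their Gibbs laws.

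Let $m_x$ and $c_b$ be the limits, as $n\to\infty$, of the Gibbs means of $\sigma_x$ and $\sigma_b$ in $B_n$ with boundary condition $\sigma$. They exist by backward martingale convergence. Define $m'_x,c'_b$ in the same way from $\rho$, and put
$$
q_{EA}=\mathbb E m_0^2,\qquad Q_{EA}={\rm Av}_b\,\mathbb Ec_b^2 ,
$$
where ${\rm Av}_b$ is the average over the $d$ edge directions. The conditional independence and translation invariance give $\mathbb E'[m_xm_x']=\bar q$ and ${\rm Av}_b\,\mathbb E'[c_bc_b']=\bar Q$.

By (4), spatial averages of local Lipschitz functions of $K$ have vanishing variance. So the limiting field $K$ is ergodic, and hence independent of the invariant variables $(\bar q,\bar Q)$. By gauge covariance, $|m_x|$, $|c_b|$ and $|J_b|$ are functions of $K$. The same applies to the second replica. Consequently
$$
\mathbb E'(m_x-m'_x)^2=2(q_{EA}-\bar q),\qquad {\rm Av}_b\,\mathbb E'(c_b-c_b')^2=2(Q_{EA}-\bar Q).\tag{7}
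$$

Now shift $J_b$ by $s$, keeping the spins and the other couplings fixed. On the torus, the derivative in $J_b$ of the logarithm of the joint density of $(J,\sigma,\rho)$ is at most $|J_b|+4\beta$ in absolute value. So the shifted law has density at most
$$
D=e^{|s|(|J_b|+|s|+4\beta)}
$$
with respect to the original one. This bound passes to the limit. Applied to $\pm s$, it shows that the two laws are equivalent.

For $b=\{x,y\}$ and $t=\tanh\beta s$, the shift sends $m_x$ to $(m_x+tm_y)/(1+tc_b)$. Since $q_{EA}>0$, ergodicity gives some $m_z\ne0$ almost surely. The disjointness argument of Lemma 3 then gives $\mathbb P(m_0=0)=0$.

Let $\Delta_t$ be the value of $m_x-m'_x$ after the shift. The quantity $(1+tc_b)(1+tc'_b)\Delta_t$ is a polynomial in $t$ of degree at most two, with linear coefficient
$$
(m_y-m_y')+c_b(m_x-m_x')-m_x(c_b-c_b').
$$
This coefficient is the difference between the values of the polynomial at $t=\frac12$ and $t=-\frac12$. Hence
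$$
|m_x|\,|c_b-c'_b|\le|m_y-m'_y|+|m_x-m'_x|+3|\Delta_{1/2}|+3|\Delta_{-1/2}| .
$$
By the density bound, $\mathbb E'\Delta_{\pm1/2}^2\le(\mathbb ED^2)^{1/2}(\mathbb E'\Delta_0^4)^{1/2}$. Using $|\Delta_0|\le2$ and (7), we find
$$
\mathbb E'\big[m_x^2(c_b-c_b')^2\big]\le C\,(q_{EA}-\bar q)^{1/2},
$$
where $C$ depends only on $\beta$. Splitting the second expectation in (7) according to whether $|m_x|<\eta$ gives
$$
0\le Q_{EA}-\bar Q\le\omega(q_{EA}-\bar q),\qquad 
\omega(\delta)=\inf_{\eta>0}\Big[2\,\mathbb P(|m_0|<\eta)+C\eta^{-2}\sqrt\delta\Big].
$$
Since $\mathbb P(m_0=0)=0$, we have $\omega(\delta)\to\omega(0)=0$. The first identity in (7) gives $\bar q\le q_{EA}$. The symmetry $\rho\to-\rho$ allows us to replace $\bar q$ by $|\bar q|$ in both bounds. ∎

These results should be set beside the earlier rigorous work. Newman and Stein [11] showed that interfaces of zero density cannot be pinned by the disorder, so that TNT excitations do not produce new infinite-volume states. That theorem is the closest antecedent of the inclusion $\mathcal A_q\subset\mathcal A_Q$. Changing one coupling and appealing to covariance is also a standard device in their work and in [6]. We know of no earlier result giving the reverse inclusion or the strict positivity in Theorem 2.

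The representation (2) was applied to the link overlap of the metastate by Arguin and Damron. Read used it to classify the Gibbs states of short-range models with mixed $p$-spin interactions [7]. Theorem 1 shows that, in the nearest-neighbour model with order, the resulting decomposition of a state is the same for $Q$ and for $q^2$.

After a generic perturbation of the Hamiltonian one obtains ultrametricity [12], and Panchenko's synchronization theorem [13] makes both overlaps non-decreasing functions of their sum. That conclusion concerns a modified Gibbs measure, and it allows one overlap to be constant while the other varies. Theorem 1 excludes this possibility for the infinite-volume overlaps of the unmodified model with order. Finally, Marinari, Mourrat and Parisi [8] compare $Q_\Lambda$ with $q_\Lambda^2$ along an interpolation in order to compute the free energy as $d\to\infty$, whereas here $d$ is fixed.

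In conclusion, in an ordered phase the two infinite-volume overlaps separate the same configurations, are topologically equivalent, and are trivial or non-trivial together. In the non-trivial case they are positively correlated. This establishes, in the thermodynamic limit and in every dimension, the topological equivalence proposed in [3] and the conclusion on triviality drawn there. Two of the claims in [3] remain open. Theorem 1(a) conditions on the sample and on many reference replicas, so it does not give ${\rm Var}(Q|q^2)=0$ or a monotone conditional mean in general. Also, the torus overlaps may feel interfaces that leave every fixed window as $L\to\infty$, so TNT behaviour of those overlaps is not ruled out.

**References**

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] G. Parisi and F. Ricci-Tersenghi, J. Phys. A **33**, 113 (2000).

[3] P. Contucci, C. Giardinà, C. Giberti and C. Vernia, *Overlap Equivalence in the Edwards-Anderson model*, cond-mat/0510663.

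[4] F. Krzakala and O. C. Martin, Phys. Rev. Lett. **85**, 3013 (2000); M. Palassini and A. P. Young, Phys. Rev. Lett. **85**, 3017 (2000).

[5] Janus Collaboration, arXiv:1003.2569; C. Chilin, E. Marinari, V. Martín-Mayor, G. Parisi, J. J. Ruiz-Lorenzo and D. Yllanes, arXiv:2606.07197.

[6] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); C. M. Newman and D. L. Stein, Phys. Rev. Lett. **76**, 4821 (1996).

[7] L. N. Dovbysh and V. N. Sudakov, Zap. Nauchn. Sem. LOMI **119**, 77 (1982); L.-P. Arguin and M. Damron, arXiv:1010.2677; N. Read, arXiv:2406.13071.

[8] E. Marinari, J.-C. Mourrat and G. Parisi, *The Edwards-Anderson model in large dimension*, arXiv:2612.39737.

[9] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[10] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998); P. Contucci and C. Giardinà, math-ph/0505055.

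[11] C. M. Newman and D. L. Stein, *Interfaces (and Regional Congruence?) in Spin Glasses*, cond-mat/0103616.

[12] P. Contucci, E. Mingione and S. Starr, arXiv:1212.5281.

[13] D. Panchenko, Ann. Probab. **43**, 3494 (2015).
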